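\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gh}{\hat{\mathfrak{g}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fh}{\mathfrak{h}}
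\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gr}{\widehat{Gr}}

\title[Universal equations for affine Lie algebras]{Universal equations in integrable representations\\ of affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Affine Grassmannians live in the duals of integrable highest weight modules of affine Lie algebras. We show that these duals are topologically Noetherian under the affine algebra extended by two Virasoro operators, in every untwisted type and at every level. In particular, each secant variety of an affine Grassmannian is defined set-theoretically in bounded degree. Under the loop group alone, Noetherianity always fails.
\end{abstract}

\maketitle

\section{Introduction}

The equations of large Grassmannians come from small ones. Kasman \textit{et al.}\ \cite{KPRS} showed that pullbacks of the Klein quadric cut out every Grassmannian, and Seynnaeve and Tairi \cite{ST} proved an analogue for maximal isotropic Grassmannians. Such finiteness is now known to be a property of the ambient space. Following work of Draisma and Eggermont \cite{DE}, Nekrasov \cite{Nek} proved that descending chains of $GL_\infty$-stable closed subsets of the dual infinite wedge stabilize. Chiu, Draisma, Eggermont, Seynnaeve and Tairi \cite{CDEST} proved the same for the infinite half-spin representations, by a reduction to Draisma's theorem \cite{Dra}.

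These spaces are level one representations of Kac--Moody algebras of infinite rank, and the unbounded rank is essential in the proofs. Here we treat the \emph{affine} Kac--Moody algebras $\gh$, whose rank is finite. Their highest weight orbits are the affine Grassmannians and flag varieties. These are defined by infinitely many quadrics \cite{KP,Kato}, which include the KdV and Kac--Wakimoto hierarchies \cite{KW}. It turns out that there is a finiteness theorem at every level, once the Virasoro operators $L_{-1}$ and $L_{-2}$ are counted among the symmetries.

\begin{theorem}\label{thm:intro}
Let $\fg$ be a simple complex Lie algebra, and let $M$ be a finite direct sum of integrable highest weight $\gh$-modules. Consider the closed subsets of $M^*$ whose ideals are stable under $\gh$, $L_{-1}$ and $L_{-2}$.
\begin{itemize}
\item Every descending chain of such subsets stabilizes.
\item Each of them is the zero set of finitely many polynomials together with their images under products of these operators.
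\end{itemize}
\end{theorem}

The theorem applies to affine Grassmannians, affine flag varieties and all their secant varieties, each of which is therefore defined in bounded degree (Corollary~\ref{cor:secant}). The single case $\fg=\mathfrak{sl}_2$ at level two implies the main theorem of \cite{CDEST} over $\CC$, and also its version for the full spin representation, which is left open there (Corollary~\ref{cor:spin}). The proof gives a dichotomy as well: if $M$ is irreducible, then every proper stable closed subset has polynomial growth, although $M$ does not (Corollary~\ref{cor:wick}).

The Virasoro operators cannot be omitted. In fact the most direct analogue of \cite{KPRS,ST} is false for loop groups.

\begin{theorem}\label{thm:counter}
For every $\fg$ and every dominant integral weight $\Lambda$ of positive level, the affine Grassmann cone $\Gr(\Lambda)$ is not the zero set of finitely many orbits of polynomials under the loop group.
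\end{theorem}

Our proof of Theorem~\ref{thm:intro} does not use polynomial functors. Its core is a linear statement, Proposition~\ref{prop:key}. Over the negative currents and Virasoro operators, every proper graded quotient of an integrable highest weight module is spanned by products of boundedly many currents applied to its lowest degree part. Two-sided ideals in enveloping algebras of Witt and affine algebras show a similar collapse of growth \cite{IS,BS}. We analyze these quotients with Weyl modules \cite{CP,CFK}, as suggested by the filtrations of Kato and Loktev \cite{KL}. This leads to modules over vector fields on the line, for which we extend a theorem of Feigin, Kanel-Belov and Khoroshkin \cite{FKK}. The passage from modules to ideals follows the Ritt--Raudenbush basis theorem \cite{Kap}, which Le\'on S\'anchez and Sierra \cite{LS} adapted to adjoint representations. Our results are set-theoretic and give no explicit degree bounds, and we do not treat twisted affine algebras.

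\subsection*{Organization}
Section~\ref{sec:affine} fixes notation and introduces the affine Grassmann cone. In Section~\ref{sec:generic} we define generically Noetherian modules and prove a basis theorem for their symmetric algebras. Section~\ref{sec:main} contains the Main Theorem~\ref{thm:main}, its consequences and its proof. Theorem~\ref{thm:counter} is proved in Section~\ref{sec:counter}, and the result on vector fields in Appendix~\ref{app}.

\section{The affine Grassmannian}\label{sec:affine}

We work over $\CC$ and refer to \cite{Kac} for background. Let $\fg$ be a simple Lie algebra with its normalized invariant form, an orthonormal basis $(u_a)$ and dual Coxeter number $h^\vee$. The affine algebra $\gh$ is the standard central extension of $\fg\otimes\CC[t,t^{-1}]$, and we write $x(n)=x\otimes t^n$.

Throughout, $H=H(\Lambda)$ is an irreducible integrable highest weight module of level $k\geq1$. It is graded, $H=\bigoplus_{n\geq0}H_n$, with finite-dimensional pieces, $H_0\neq0$, and $x(-n)$ of degree $n$. If $x$ is a root vector for some Cartan subalgebra of $\fg$, then $x(n)$ acts locally nilpotently. Let $\cO\subseteq\fg$ be the adjoint orbit of a highest root vector. It is an irreducible variety and spans $\fg$. For $e\in\cO$ we have $(\ad e)^3=0$, and the field $\sum_n e(n)z^{-n-1}$ has vanishing $(k+1)$-st power on $H$ \cite[\S6.6]{LL}. In particular,
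\begin{equation}\label{eq:integrable}
\sum_{\substack{i_0+\dots+i_k=n\\ i_0,\dots,i_k\geq0}}e(-i_0)\cdots e(-i_k)\,w=0\qquad(w\in H_0,\ n\geq0).
\end{equation}

The Sugawara operators $L_n$ give an action of the Virasoro algebra on $H$. Its central charge is $c(k)=k\dim\fg/(k+h^\vee)$, and $[L_n,x(j)]=-j\,x(n+j)$. For $n\geq1$,
\begin{equation}\label{eq:sugawara}
2(k+h^\vee)L_{-n}=\sum_a\sum_{0<j<n}u_a(-j)u_a(j-n)+2\sum_a\sum_{j\geq0}u_a(-n-j)u_a(j).
\end{equation}
Put $s=t^{-1}$ and
\[
\fc=\fg\otimes s\CC[s],\qquad \fw=s^2\CC[s]\partial_s,\qquad \fa=\fc\rtimes\fw.
\]
These Lie algebras are positively graded. They act on $H$, with $s^{n+1}\partial_s$ acting as $L_{-n}$. Note that $L_{-1}$ and $L_{-2}$ generate $\fw$. We let $F_bH$ be the span of all $x_1\cdots x_jw$ with $j\leq b$, $x_i\in\fc$ and $w\in H_0$. Then $H=\bigcup_bF_bH$.

For a vector space $M$ of countable dimension, we regard $\Sym M$ as the ring of polynomial functions on the full dual $M^*$. Since $\CC$ is uncountable, the Nullstellensatz holds, so closed subsets of $M^*$ correspond to radical ideals. An operator on $M$ acts on $\Sym M$ as a derivation. We call a closed subset \emph{stable} under the operator if its ideal is.

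\begin{definition}
The \emph{loop group} $G$ is the group of automorphisms of $H$ generated by the elements $\exp x(n)$, with $x$ a root vector and $n\in\ZZ$. Let $v_\Lambda\in H_0$ be a highest weight vector. Let $v_\Lambda^*\in H^*$ be $1$ on $v_\Lambda$ and zero on the other weight spaces. The \emph{affine Grassmann cone} $\Gr(\Lambda)\subseteq H^*$ is the closure of $G\cdot\CC v_\Lambda^*$.
\end{definition}

Depending on $\Lambda$, this is a cone over the thick affine Grassmannian or over a thick affine flag variety; see \cite{Kato}. By local nilpotence, a subspace of $\Sym H$ is $G$-stable if and only if it is $\gh$-stable.

\begin{example}\label{ex:secant}
The following closed sets are stable under $\gh$ and $\fw$.
\begin{enumerate}
\item The cone $\Gr(\Lambda)$. Indeed, let $\mathfrak m$ be the ideal of the line $\CC v_\Lambda^*$. The ideal of $\Gr(\Lambda)$ is $\{u\mid U(\gh)u\subseteq\mathfrak m\}$. It is $\fw$-stable, because $\fw$ preserves $\mathfrak m$ and normalizes $\gh$.
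\item The join $\overline{X+Y}$ of two such sets $X,Y\subseteq H^*$. Its ideal is the kernel of the equivariant homomorphism $\Sym H\to\CC[X]\otimes\CC[Y]$ given by $z\mapsto z\otimes1+1\otimes z$ for $z\in H$.
\item In particular, every secant variety of $\Gr(\Lambda)$.
\end{enumerate}
\end{example}

\section{Generically Noetherian modules and stable ideals}\label{sec:generic}

In this section $\fl$ is a positively graded Lie algebra. The $\fl$-modules $M$ that we consider are $\ZZ$-graded and bounded below, with finite-dimensional pieces. Homomorphisms may shift the degree. For a commutative $\CC$-algebra $R$, a submodule of $M\otimes R$ means a $U(\fl)\otimes R$-submodule.

\subsection{Generically Noetherian modules}
The following notion combines finite generation with generic flatness in the spirit of \cite{ASZ}.

\begin{definition}
We call $M$ \emph{generically Noetherian} if, for every commutative $\CC$-domain $R$ and every graded submodule $N\subseteq M\otimes R$, there is a nonzero $h\in R$ such that
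\begin{itemize}
\item $N[1/h]$ is finitely generated over $U(\fl)\otimes R[1/h]$, and
\item $((M\otimes R)/N)[1/h]$ is projective over $R[1/h]$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:serre}
\leavevmode
\begin{enumerate}
\item Finite-dimensional modules are generically Noetherian.
\item The property passes to graded submodules, quotients and extensions.
\item If $M$ has the property over a graded subalgebra, then it has it over $\fl$.
\item Suppose that for every vector space $E$ and every nonzero homogeneous $v\in M\otimes E$ there are a nonzero $h\in E$ and a graded submodule $P\subseteq M$ such that $P\otimes h\subseteq U(\fl)v$ and $M/P$ is generically Noetherian. Then $M$ is generically Noetherian.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions in the definition survive further localization.

For (1), take a maximal $R$-independent family in $N$ and invert one of its nonzero maximal minors. The family then spans a direct summand of $M\otimes R[1/h]$, which by maximality is $N[1/h]$.

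For (2), let $M'\subseteq M$ and $M''=M/M'$. If $N\subseteq M'\otimes R$, then $(M'\otimes R)/N$ is an $R$-linear direct summand of $(M\otimes R)/N$. This settles submodules. For quotients take preimages. For extensions apply the definition to $N\cap(M'\otimes R)$ and to the image of $N$ in $M''\otimes R$. Part (3) is clear.

For (4), assume $N\neq0$, take $E=R$ and pick a nonzero homogeneous $v\in N$. After inverting $h$, the submodule generated by $v$ contains $P\otimes R$. Apply the definition to $N/(P\otimes R)\subseteq(M/P)\otimes R$. After a further localization, lifts of its generators, together with $v$, generate $N$, and the quotient is projective.
\end{proof}

Here is our source of examples. Let $A\subseteq\CC[x_1,\dots,x_m]$ be the ring of symmetric polynomials, with $\deg x_i=1$. Let $\varphi(s)\partial_s\in\fw$ act on it as the derivation $\sum_i\varphi(x_i)\partial/\partial x_i$. An \emph{$(A,\fw)$-module} is a graded module over $A$ and over $\fw$ in which $y(av)=y(a)v+a\,yv$ for $y\in\fw$ and $a\in A$. It is \emph{finite} if it is finitely generated over $A$.

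\begin{prop}\label{prop:witt}
Every finite $(A,\fw)$-module is generically Noetherian over $\fw$.
\end{prop}

The point is that $\fw$-submodules need not be $A$-submodules. The proof is independent of the rest of the paper and is given in Appendix~\ref{app}.

\subsection{A basis theorem}
Let $M=\bigoplus_{n\geq0}M_n$ be generically Noetherian. Put $S=\Sym M$ and $S_n=\Sym(M_{\leq n})$. For an $\fl$-stable prime ideal $\fp\subseteq S$, write $D_n=S_n/(\fp\cap S_n)$.

\begin{lemma}\label{lem:prime}
There are an integer $n_0$, an element $h\in S_{n_0}\setminus\fp$ and a graded submodule $N'\subseteq M\otimes D_{n_0}$, nonzero if $\fp\neq0$, with the following properties.
\begin{enumerate}
\item For $n>n_0$, the multiplication map $M_n\otimes D_{n_0}\to D_n$ sends $N'_n$ into $D_{n-1}$.
\item If $J$ is the stable ideal generated by $\fp\cap S_{n_0}$, then $J[1/h]=\fp[1/h]$.
\end{enumerate}
\end{lemma}

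\begin{proof}
Let $\KK$ be the fraction field of $S/\fp$, and fix a homogeneous basis of $M$. For $u\in\fp\cap S_n$ define the symbol
\[
\sigma_n(u)=\sum_z z\otimes\frac{\partial u}{\partial z}\in M_n\otimes D_n,
\]
where $z$ runs over the basis of $M_n$. Let $N_n\subseteq M_n\otimes\KK$ be the $\KK$-span of these symbols. By the Jacobian criterion,
\begin{equation}\label{eq:jacobi}
\dim D_n-\dim D_{n-1}=\dim M_n-\dim_\KK N_n.
\end{equation}
In particular, $N=\bigoplus_nN_n$ is nonzero if $\fp\neq0$.

If $y\in\fl$ has degree $d>0$, then
\begin{equation}\label{eq:symbol}
yu\in\sum_z\frac{\partial u}{\partial z}\,yz+S_{n+d-1},
\end{equation}
with $z$ as before. Thus $yu$ is affine linear in the variables of degree $n+d$, and $\sigma_{n+d}(yu)=y\sigma_n(u)$. It follows that $N$ is a graded submodule of $M\otimes\KK$. Hence it is generated by finitely many symbols $\sigma_{n_j}(u_j)$. Take $n_0\geq n_j$ for all $j$, and let $N'\subseteq M\otimes D_{n_0}$ be the submodule generated by these symbols. Choose $h$ so that the quotient by $N'$ becomes projective over $D_{n_0}[1/h]$.

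Let $n>n_0$. Consider the elements $y_1\cdots y_qu_j\in J$, where the $y_i\in\fl$ are homogeneous and their degrees add up to $n-n_j$. By \eqref{eq:symbol} they are affine linear in $M_n$ over $S_{n-1}$, and modulo $\fp$ their linear parts span $N'_n$ over $D_{n_0}$. This proves (1).

For (2), we show by induction on $n\geq n_0$ that $(J\cap S_n)[1/h]=(\fp\cap S_n)[1/h]$. This is clear for $n=n_0$. For $n>n_0$, put $R=D_{n-1}[1/h]$, and let $C$ be the quotient of $\Sym(M_n)\otimes R$ by the affine linear elements above. By induction there are surjections
\[
C\longrightarrow (S_n/(J\cap S_n))[1/h]\longrightarrow D_n[1/h].
\]
The ring $R$ embeds in $D_n[1/h]$. So if an $R$-linear combination of our elements has zero linear part, then it is zero. The linear parts span a direct summand of $M_n\otimes R$ of rank $\dim_\KK N_n$. After a translation of the variables, $C$ is therefore the symmetric algebra of a projective $R$-module of rank $\dim M_n-\dim_\KK N_n$. So $C$ is a finitely generated domain, and by \eqref{eq:jacobi} it has the same dimension as $D_n[1/h]$. Both surjections must be isomorphisms.
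\end{proof}

\begin{prop}\label{prop:basis}
If $M$ is generically Noetherian, then every ascending chain of $\fl$-stable radical ideals in $\Sym M$ stabilizes. Each such ideal is a finite intersection of stable prime ideals.
\end{prop}

\begin{proof}
Given Lemma~\ref{lem:prime}, this is the argument of Ritt and Raudenbush \cite[Chapters I and VII]{Kap}. Write $\{\Sigma\}$ for the radical of the stable ideal generated by $\Sigma\subseteq S$. It is stable, as the characteristic is zero. If $I$ is stable and radical, then so is $(I:u)$ for all $u\in S$, and this gives $\{\Sigma\}\{\Sigma'\}\subseteq\{\Sigma\Sigma'\}$.

We must show that every stable radical ideal is $\{\Sigma\}$ for a finite $\Sigma$. Otherwise Zorn's lemma gives a maximal counterexample $\fp$. For every $u\notin\fp$ there is then a finite $\Sigma_u\subseteq\fp$ with $\{\fp,u\}=\{\Sigma_u,u\}$. If $u,u'\notin\fp$ and $uu'\in\fp$, then $\fp^2\subseteq\{\Sigma_u,\Sigma_{u'},uu'\}\subseteq\fp$, a contradiction. So $\fp$ is prime.

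Take $n_0$ and $h$ from Lemma~\ref{lem:prime}, and let $\Sigma$ be a finite generating set of $\fp\cap S_{n_0}$. Then $h\fp\subseteq\{\Sigma\}$, and so
\[
\fp^2\subseteq\fp\,\{\Sigma_h,h\}\subseteq\{\Sigma_h,\Sigma\}\subseteq\fp.
\]
This is again a contradiction. The last assertion follows by Noetherian induction, because $I=\{I,u\}\cap\{I,u'\}$ whenever $I$ is stable and radical and $uu'\in I$.
\end{proof}

\section{Universality for integrable representations}\label{sec:main}

\subsection{Statement and consequences}

\begin{maintheorem}\label{thm:main}
Let $M$ be a finite direct sum of integrable highest weight $\gh$-modules. Then $M$ is generically Noetherian over $\fa$. Consequently, descending chains of $\fa$-stable closed subsets of $M^*$ stabilize, and each such subset is the zero set of $U(\fa)\Sigma$ for a finite set $\Sigma\subseteq\Sym M$.
\end{maintheorem}

This contains Theorem~\ref{thm:intro}, and shows that only operators of positive degree are needed. Since $U(\fa)$ does not raise the degree of a polynomial, Example~\ref{ex:secant} gives the following.

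\begin{corollary}\label{cor:secant}
For all $\fg$, $\Lambda$ and $r$, there is a $d$ such that the $r$-th secant variety of $\Gr(\Lambda)$ is the zero set of polynomials of degree at most $d$.
\end{corollary}

\begin{corollary}\label{cor:spin}
The dual of any finite direct sum of copies of the two infinite half-spin representations is topologically Noetherian under the infinite spin group.
\end{corollary}

\begin{proof}
Give $V=\CC^3\otimes t^{1/2}\CC[t,t^{-1}]$ the form $\langle at^i,bt^j\rangle=\langle a,b\rangle\delta_{i+j,0}$. Its spin representation is the exterior algebra on $\CC^3\otimes t^{-1/2}\CC[t^{-1}]$. We use the free fermion construction for $\fg=\mathfrak{so}_3\cong\mathfrak{sl}_2$; see \cite{GO}. The even and odd parts are the level two modules $H(2\Lambda_0)$ and $H(2\Lambda_1)$. For $n\geq1$, both $x(-n)$ and the Sugawara operator $L_{-n}$ act as infinite sums of elements of $\mathfrak{so}(V)=\bigwedge^2V$, almost all of which kill any given vector. So a closed set that is stable under the spin group is $\fa$-stable.
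\end{proof}

The values of $\omega\in H^*$ on $F_bH$ are its correlation functions with at most $b$ currents. The next result says that a single nonzero equation, with its consequences under $\fa$, forces an analogue of Wick's theorem.

\begin{corollary}\label{cor:wick}
Every $\fa$-stable closed subset $X\subsetneq H^*$ is a finite union of irreducible ones. If $X$ is irreducible, there are an integer $b$ and a polynomial $h\in\Sym(F_bH)$, not identically zero on $X$, such that $\CC[X][1/h]$ is generated by $1/h$ and $F_bH$. Moreover, the image of $X$ in $(H_{\leq n})^*$ has dimension $O(n^b)$.
\end{corollary}

For comparison, $H$ contains a Fock space of a Heisenberg subalgebra of $\gh$, so $\dim H_n$ is at least the number of partitions of $n$.

\subsection{Structure of the proof}
For $r\geq1$, let $P_r\subseteq H$ be the $\fa$-submodule generated by the vectors
\[
e(-n_1)\cdots e(-n_r)\,w\qquad(e\in\cO,\ n_1,\dots,n_r\geq1,\ w\in H_0).
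\]
It is graded. It is also $\fg$-stable, since the span of these vectors is.

\begin{prop}\label{prop:key}
\leavevmode
\begin{enumerate}
\item Let $E$ be a vector space and let $v\in H\otimes E$ be nonzero and homogeneous. Then $U(\fa)v$ contains $P_r\otimes h$ for some $r$ and some nonzero $h\in E$.
\item For every $r$ there is a $b$ such that $H=P_r+F_bH$.
\item For every $r$, the $\fa$-module $H/P_r$ is generically Noetherian.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:wick}, assuming Proposition~\ref{prop:key}]
Parts (1) and (3) and Lemma~\ref{lem:serre} show that $H$, and hence $M$, is generically Noetherian. Proposition~\ref{prop:basis} gives the rest of the theorem and the first sentence of the corollary.

Now let $X\subsetneq H^*$ be irreducible, and apply Lemma~\ref{lem:prime} to its ideal. Since $N'\neq0$, part (1) gives $P_r\otimes h\subseteq N'$ for some $r$ and some nonzero $h\in D_{n_0}$. So for $n>n_0$ the image of $(P_r)_n$ in $\CC[X]$ lies in $D_{n-1}[1/h]$. Take $b\geq n_0$ as in part (2), so that $H_{\leq n_0}\subseteq F_bH$. By induction on $n\geq n_0$, the ring $D_n[1/h]$ is generated by $1/h$ and $F_bH\cap H_{\leq n}$. The latter space has dimension $O(n^b)$.
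\end{proof}

We prove Proposition~\ref{prop:key} in a series of claims.
\begin{itemize}
\item Claims~\ref{claim:small} and~\ref{claim:top} concern vectors that satisfy a multilinear relation modulo a given $\fa$-submodule. By the Sugawara formula, these vectors form a module over all of $\gh$. Irreducibility then yields such a relation on $H_0$.
\item Claims~\ref{claim:root} and~\ref{claim:contains} use integrability to simplify this relation. They prove (1).
\item Claim~\ref{claim:bounded} proves (2).
\item Claim~\ref{claim:weyl} deduces (3) from Proposition~\ref{prop:witt}.
\end{itemize}

\subsection{Proof of Proposition~\ref{prop:key}}
Let $v$ be as in (1), and put $N=U(\fa)v\subseteq H\otimes E$. The space
\[
\fc^{\otimes p}=\fg^{\otimes p}\otimes s_1\cdots s_p\,\CC[s_1,\dots,s_p]
\]
is a free $\CC[s_1,\dots,s_p]$-module. We let $x_1\otimes\dots\otimes x_p\in\fc^{\otimes p}$ act on $H\otimes E$ as the product $x_1\cdots x_p$. We write $y\cdot\xi$ for the adjoint action of $y\in\fa$ on $\xi\in\fc^{\otimes p}$, so that $y(\xi w)=(y\cdot\xi)w+\xi(yw)$. For a polynomial $\varphi$ we have
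\begin{equation}\label{eq:leibniz}
y\cdot(\varphi\xi)=y(\varphi)\,\xi+\varphi\,(y\cdot\xi),
\end{equation}
where $\fw$ acts on polynomials by derivations and $\fc$ acts by zero.

For a subspace $W\subseteq H\otimes E$, define
\[
\Ann_p(W)=\{\xi\in\fc^{\otimes p}\mid(\varphi\xi)W\subseteq N\text{ for all }\varphi\in\CC[s_1,\dots,s_p]\}.
\]
We call $W$ \emph{small} if $\Ann_p(W)\neq0$ for some $p\geq1$, and we call a vector small if its span is. For example, $N$ is small. We drop the index $p$ when it is clear.

Let $\Delta=\prod_{i<j}(s_i-s_j)$, in as many variables as there are tensor factors. The bracket of $\fc$ is $\CC[s]$-bilinear. So exchanging the factors $i$ and $i+1$ of a tensor divisible by $s_i-s_{i+1}$ does not change its action. Therefore:
\begin{equation}\label{eq:local}
\text{permuting the factors of an element of $\Delta\,\fc^{\otimes p}$ does not change its action.}
\end{equation}
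If $\xi\in\Ann(W)$ and $\eta\in\fc^{\otimes q}$, then $\eta\otimes\xi\in\Ann(W)$ because $N$ is $\fc$-stable. By \eqref{eq:local} we also get
\begin{equation}\label{eq:twosided}
\Delta\,(\xi\otimes\eta)\in\Ann(W).
\end{equation}

\begin{claim}\label{claim:small}
\leavevmode
\begin{enumerate}
\item The sum of two small subspaces is small.
\item If $\xi\in\Ann(W)$, then $\Delta(\xi\otimes\xi)\in\Ann(W+\fa W)$.
\item Let $x_1,\dots,x_q\in\fc$ be linearly independent over $\CC$, and let $w_1,\dots,w_q\in H\otimes E$. If the vectors $\sum_i(s^nx_i)w_i$, $n\geq0$, span a small subspace, then every $w_i$ is small.
\end{enumerate}
\end{claim}

\begin{proof}
For (1), if $\xi\in\Ann(W)$ and $\eta\in\Ann(W')$, then $\Delta(\xi\otimes\eta)\in\Ann(W+W')$.

For (2), let $\zeta=\varphi\Delta(\xi\otimes\xi)$ with $\varphi$ a polynomial, and let $y\in\fa$. By \eqref{eq:leibniz},
\[
y\cdot\zeta=y(\varphi\Delta)(\xi\otimes\xi)+\varphi\Delta\big((y\cdot\xi)\otimes\xi\big)+\varphi\Delta\big(\xi\otimes(y\cdot\xi)\big).
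\]
All three terms lie in $\Ann(W)$, the last one by \eqref{eq:twosided}. So for $w\in W$ both $\zeta w$ and $\zeta(yw)=y(\zeta w)-(y\cdot\zeta)w$ lie in $N$.

For (3), let $\xi\neq0$ annihilate the span in question, and consider
\[
\zeta=\sum_{i=1}^q(x_1\otimes\dots\otimes x_{q-1}\otimes\xi\otimes x_i)\otimes w_i\ \in\ \fc^{\otimes(p+q)}\otimes(H\otimes E).
\]
The action map sends every polynomial multiple of $\zeta$ into $N$. By \eqref{eq:local}, the same holds for $\Delta\,\pi(\zeta)$, for any permutation $\pi$ of the $p+q$ factors. Take the alternating sum over the permutations of the $q$ factors not occupied by $\xi$. The terms with $i<q$ cancel. What remains is $\Delta\eta\otimes w_q$, where $\eta$ is a reordering of $(x_1\wedge\dots\wedge x_q)\otimes\xi\neq0$. Thus $w_q$ is small, and by symmetry so is every $w_i$.
\end{proof}

\begin{claim}\label{claim:top}
There is a nonzero $h\in E$ such that $H_0\otimes h$ is small.
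\end{claim}

\begin{proof}
By Claim~\ref{claim:small}, the small vectors form an $\fa$-submodule $T\supseteq N$. Let $w\in T$. Then $\fa w+\fa\fa w$ is small. By \eqref{eq:sugawara}, this subspace contains
\[
\sum_a\sum_{j\geq0}u_a(-n-j)\big(u_a(j)w\big)\qquad\text{for all }n\geq1.
\]
Only finitely many of the vectors $u_a(j)w$ are nonzero, and they do not depend on $n$. The elements $u_a\otimes s^{j+1}$ of $\fc$ are linearly independent. By Claim~\ref{claim:small}(3), we conclude that $u_a(j)w\in T$ for all $a$ and all $j\geq0$.

So $T$ is a nonzero $\gh$-submodule of $H\otimes E$. As $H$ is irreducible with only scalar endomorphisms, $T$ contains $H\otimes h$ for some $h\neq0$. Finally, every finite-dimensional subspace of $T$ is small by Claim~\ref{claim:small}(1).
\end{proof}

We now replace $E$ by $\CC$, and $N$ by the graded $\fa$-submodule $\{w\in H\mid w\otimes h\in N\}$. The definitions and Claim~\ref{claim:small} apply to it unchanged, and $H_0$ is small. It remains to show that $N$ contains some $P_r$.

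\begin{claim}\label{claim:root}
For every $e\in\cO$ there are $p\geq1$ and a nonzero polynomial $\varphi$, divisible by $s_1\cdots s_p$, such that $\varphi\,e^{\otimes p}\in\Ann_p(H_0)$.
\end{claim}

\begin{proof}
Choose Cartan and Borel subalgebras for which $e$ is a highest root vector. Call a nonzero $\xi\in\fc^{\otimes p}$ \emph{good} if $\varphi\,\xi^{\otimes r}\in\Ann(H_0)$ for some $r\geq1$ and some polynomial $\varphi\neq0$. Good tensors exist. Every finite-dimensional $W\subseteq H$ lies in some $F_bH$. So if $\xi$ is good, repeated use of Claim~\ref{claim:small}(2) gives $r$ and $\varphi\neq0$ with $\varphi\,\xi^{\otimes r}\in\Ann(W)$.

Let $y=x_\alpha\otimes s^n$, where $x_\alpha$ is a positive root vector and $n\geq1$. The space $W=\sum_jy^jH_0$ is finite-dimensional and $y$-stable, so $\Ann(W)$ is $y$-stable too. Let $d$ be maximal with $\xi'=y^d\cdot\xi\neq0$. Then $y^{dr}\cdot(\varphi\,\xi^{\otimes r})$ is a nonzero multiple of $\varphi\,(\xi')^{\otimes r}$. Hence $\xi'$ is good.

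If $d>0$, passing from $\xi$ to $\xi'$ raises the least height of a weight that occurs. So after finitely many steps we reach a good $\xi$ that is killed by every such $y$. This means that
\[
\sum_{i=1}^ps_i^n\,x_\alpha^{(i)}\xi=0\qquad(\alpha>0,\ n\geq1),
\]
where $x_\alpha^{(i)}$ is $\ad x_\alpha$ acting in the $i$-th factor. By Vandermonde's determinant, $x_\alpha^{(i)}\xi=0$ for all $i$ and $\alpha>0$. So $\xi$ is a polynomial multiple of $e^{\otimes p}$, and the claim follows because $\xi$ is good.
\end{proof}

\begin{claim}\label{claim:contains}
We have $P_r\subseteq N$ for some $r$. Thus Proposition~\ref{prop:key}(1) holds.
\end{claim}

\begin{proof}
First fix $e\in\cO$, and let $\varphi=\sum_ac_as_1^{a_1}\cdots s_p^{a_p}$ be as in Claim~\ref{claim:root}. As $N$ is graded, we may take $\varphi$ homogeneous. Let $d$ be the largest exponent that occurs, so that $1\leq a_i\leq d$.

Let $\CC[z_0,z_1,\dots]$ act on $H$ by $z_n\mapsto e(-n)$. The set $I=\{u\mid uH_0\subseteq N\}$ is an ideal, because $z_0$ preserves $H_0$ and the other variables preserve $N$. By \eqref{eq:integrable} and the choice of $\varphi$, it contains
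\[
\sum_{i_0+\dots+i_k=(k+1)n}z_{i_0}\cdots z_{i_k}\qquad\text{and}\qquad\sum_ac_a\,z_{n_1+a_1}\cdots z_{n_p+a_p}
\]
for all $n,n_1,\dots,n_p\geq0$. These polynomials are homogeneous both for the number of factors and for the sum of the indices. Order monomials with the same number of factors lexicographically by their weakly increasing index sequences. This order is compatible with multiplication.

The first polynomial has leading monomial $z_n^{k+1}$. Next suppose that $m_1\geq2d$ and $m_{i+1}-m_i\geq2d$ for all $i$. Let $a^*$ be the lexicographically largest exponent of $\varphi$, and put $n_i=m_i-a_i^*$. Then all the sequences $(n_i+a_i)_i$ are increasing, and the second polynomial has leading monomial $z_{m_1}\cdots z_{m_p}$.

Consider a monomial with $r=2kpd+1$ factors that is not divisible by any $z_n^{k+1}$. It involves distinct indices $j_0<j_1<\dots<j_{2pd}$, and $m_i=j_{2id}$ satisfies the inequalities above. So every monomial with $r$ factors is the leading monomial of a bihomogeneous element of $I$. Each bidegree contains finitely many monomials, so $I$ contains all monomials with $r$ factors.

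We have shown that $\cO$ is the union of the closed subsets
\[
\cO_r=\{e\in\cO\mid e(-n_1)\cdots e(-n_r)H_0\subseteq N\text{ for all }n_1,\dots,n_r\geq1\}.
\]
An irreducible complex variety is not a countable union of proper closed subsets. So $\cO=\cO_r$ for some $r$, and then $P_r\subseteq N$.
\end{proof}

\begin{claim}\label{claim:bounded}
Proposition~\ref{prop:key}(2) holds. In particular, $H/P_r$ has only finitely many weights as a $\fg$-module.
\end{claim}

\begin{proof}
Let $Q=H/P_r$, and let $F_bQ$ be the image of $F_bH$. For $e\in\cO$, the subalgebra $\fe=e\otimes s\CC[s]$ is abelian, $(\ad\fe)^3\fc=0$, and $\fe^rF_0Q=0$. Move a product of elements of $\fe$ to the right past $b$ elements of $\fc$. At most $2b$ of its factors are used up in commutators. Therefore $\fe^{r+2b}F_bQ=0$, and
\[
U(\fe)F_bQ\subseteq F_{r+3b}Q.
\]
Choose a basis $e_1,\dots,e_q$ of $\fg$ inside $\cO$. By the Poincar\'e--Birkhoff--Witt theorem, $Q=U(\fe_1)\cdots U(\fe_q)F_0Q$. Applying the inclusion $q$ times gives $Q=F_bQ$ for some $b$.
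\end{proof}

For the last claim, fix a triangular decomposition $\fg=\fn^-\oplus\fh\oplus\fn^+$ with Chevalley generators $e_i,h_i,f_i$. For a dominant weight $\lambda$, the \emph{global Weyl module} $W(\lambda)$ is the graded $\fg[s]$-module generated by a vector $w_\lambda$ of weight $\lambda$, subject to $\fn^+[s]w_\lambda=0$ and $f_i^{\lambda(h_i)+1}w_\lambda=0$. We use the following facts from \cite[\S\S3, 4, 6]{CFK}, which go back to \cite{CP}.
\begin{itemize}
\item Let $A_\lambda$ be the quotient of $U(\fh[s])$ by the annihilator of $w_\lambda$. The rule $(uw_\lambda)a=uaw_\lambda$ makes $W(\lambda)$ a finitely generated right $A_\lambda$-module.
\item The map $h_i\otimes s^n\mapsto\sum_{j=1}^{\lambda(h_i)}x_{ij}^n$ identifies $A_\lambda$ with the ring of polynomials in the $x_{ij}$ that are symmetric in $x_{i1},x_{i2},\dots$ for each $i$.
\end{itemize}
In particular, $A_\lambda$ is a finite module over the ring $A$ of polynomials that are symmetric in all the $x_{ij}$. The action of $\fw$ on $\fh[s]$ induces the action on these polynomials described in Section~\ref{sec:generic}.

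\begin{claim}\label{claim:weyl}
Let $P\subseteq H$ be a graded subspace that is stable under $\fg$ and $\fa$. If $Q=H/P$ has finitely many $\fg$-weights, then it is generically Noetherian over $\fa$. Thus Proposition~\ref{prop:key}(3) holds.
\end{claim}

\begin{proof}
We use induction on the number of weights. Let $\lambda$ be a weight of $Q$ that is maximal in the dominance order, and let $Q^\lambda$ be its weight space. Every vector in $Q^\lambda$ satisfies the relations of $w_\lambda$. So $Q^\lambda$ is an $A_\lambda$-module, and there is a graded surjection
\begin{equation}\label{eq:weyl}
W(\lambda)\otimes_{A_\lambda}Q^\lambda\longrightarrow Q':=U(\fg[s])Q^\lambda,\qquad uw_\lambda\otimes q\mapsto uq.
\end{equation}

We first check that $Q^\lambda$ is finitely generated over $A_\lambda$. By Nakayama's lemma, it suffices to bound the degrees in which $Q^\lambda/(s\fh[s])Q^\lambda$ is nonzero. Using the contravariant form on $H$, represent a nonzero functional on its part of degree $d$ by a vector $u\in H_d\cap P^\perp$ of weight $\lambda$ that is orthogonal to $(s\fh[s])H$. Then $(t\fh[t])u=0$. The space $P^\perp$ is $\fg[t]$-stable and has the same weights as $Q$, so also $\fn^+[t]u=0$. Hence, with $t$ in the role of $s$, the module $U(\fg[t])u$ is a quotient of the finite-dimensional graded module $W(\lambda)\otimes_{A_\lambda}\CC$. On the other hand, $u$ pairs nontrivially with $H_d=U(\fc)_dH_0$. So some element of $U(\fg[t])$ of $t$-degree $d$ does not kill $u$. This bounds $d$.

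Since $\fw$ commutes with $\fg$, it preserves $Q^\lambda$ and $Q'$. It acts on $U(\fg[s])$ by derivations, and these preserve the left ideal defining $W(\lambda)$. So $\fw$ acts on $W(\lambda)$ and kills $w_\lambda$. The actions on $W(\lambda)$ and on $Q^\lambda$ both satisfy the Leibniz rule with respect to $A_\lambda$. Therefore the source of \eqref{eq:weyl} is a finite $(A,\fw)$-module, and the map is $\fw$-linear.

By Proposition~\ref{prop:witt} and Lemma~\ref{lem:serre}, $Q'$ is generically Noetherian over $\fw$, and hence over $\fa$. The quotient $Q/Q'$ has fewer weights than $Q$, so the induction hypothesis and Lemma~\ref{lem:serre}(2) finish the proof.
\end{proof}

\section{Counterexamples for the loop group}\label{sec:counter}

We now show that the loop group alone is not enough. A change of the coordinate $t$ that is very close to the identity is invisible to finitely many orbits of equations. The coset construction of Goddard, Kent and Olive \cite{GKO} provides a quadric that does see it.

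\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $I$ be the ideal of $\Gr(\Lambda)$, and let $\Sigma\subseteq I$ be finite. For $n\geq1$ the operator $L_n$ is locally nilpotent on $H$ and on $\Sym H$. Put
\[
\omega_n=v_\Lambda^*\circ\exp(L_n)\in H^*,\qquad\text{so that}\qquad u(\omega_n)=(\exp(L_n)u)(v_\Lambda^*)
\]
for $u\in\Sym H$. We claim that for large $n$ the point $\omega_n$ is a zero of $G\Sigma$, but does not lie in $\Gr(\Lambda)$.

For large $n$ we have $L_n\Sigma=0$. As $L_n$ normalizes $\gh$, it then preserves the space $U(\gh)\Sigma\subseteq I$, which contains $G\Sigma$. So this space vanishes at $\omega_n$.

The module $\Sym^2H$ has level $2k$, and so it has its own Sugawara operators $L'_n$. By \cite{GKO}, the operators $C_n=L_n-L'_n$ on $\Sym^2H$ commute with $\gh$, and they satisfy the Virasoro relations with central charge
\[
c'=2c(k)-c(2k)=2k\dim\fg\left(\frac1{k+h^\vee}-\frac1{2k+h^\vee}\right)>0.
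\]
Consider the quadric $q_n=C_{-n}v_\Lambda^2$. It is killed by $t\fg[t]$, so $U(\gh)q_n$ lies in degrees at least $n$ for the grading induced by $H$. This space therefore vanishes on $\CC v_\Lambda^*$, and $q_n\in I$.

Write $C_0v_\Lambda^2=h'v_\Lambda^2$. The operator $L_n'$ commutes with $C_{-n}$ and kills $v_\Lambda^2$, so
\[
L_nq_n=C_nC_{-n}v_\Lambda^2=\Big(2nh'+\frac{c'}{12}(n^3-n)\Big)v_\Lambda^2.
\]
Thus $q_n(\omega_n)=2nh'+c'(n^3-n)/12$, which is nonzero for large $n$.
\end{proof}

In particular, $H^*$ is never topologically Noetherian under $G$: imposing the orbits of a countable generating set of $I$ one at a time gives a descending chain that does not stabilize.

\appendix

\section{Modules over vector fields}\label{app}

Here we prove Proposition~\ref{prop:witt}. For tensor products of modules of densities, Noetherianity over $\fw$ is proved in \cite{FKK}. Both the de Rham differential in Step~\ref{step:derham} and the multiplication operators in Step~\ref{step:operators} occur there. We need arbitrary finite modules, and coefficients in a ring. Step~\ref{step:simple} is a variant of the differentiability theorem of \cite{BR}.

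We will use one identity, of the kind that underlies the differentiators of \cite{BF}. Suppose that $[\nabla,x]=1$, and put $\rho(\varphi)=\varphi(x)\nabla+\lambda\varphi'(x)$ for polynomials $\varphi(s)$. Expanding the products gives
\begin{equation}\label{eq:star}
\rho(s^2\varphi)\rho(\psi)-2\rho(s\varphi)\rho(s\psi)+\rho(\varphi)\rho(s^2\psi)=2\lambda(1-\lambda)\,\varphi(x)\psi(x).
\end{equation}

We argue by induction on the number $m$ of variables. The case $m=0$ is Lemma~\ref{lem:serre}(1). For $m\geq1$, put
\[
B=\CC[x_1,\dots,x_m],\qquad f=\prod_ix_i\prod_{i<j}(x_i-x_j)^2,\qquad A'=A[1/f],\qquad B'=B[1/f].
\]
Let $\KK$ be the fraction field of $B$. Modules over $(B,\fw)$, $(A',\fw)$ and $(B',\fw)$ are defined as for $A$, and are always graded. By Vandermonde's determinant, each $\partial_i=\partial/\partial x_i$ is a $B'$-linear combination of derivations from $\fw$. Any $(A,\fw)$-module $M$ embeds in $B\otimes_AM$, so it suffices to treat finite $(B,\fw)$-modules.

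\begin{step}\label{step:torsion}
\emph{A finite $(B,\fw)$-module $M$ that is torsion over $B$ is killed by a power of $f$ and is generically Noetherian.}
\end{step}

The annihilator of $M$ is a nonzero $\fw$-stable ideal. The ideal it generates in $B'$ is stable under all $\partial_i$, so it is the unit ideal. Thus a power of $f$ kills $M$. Each linear factor $\ell$ of $f$ generates a $\fw$-stable ideal. So $M$ has a finite filtration whose quotients are $(B/\ell,\fw)$-modules for such factors $\ell$. As $B/\ell$ is $\fw$-equivariantly a polynomial ring in $m-1$ variables, the induction hypothesis applies. This proves Step~\ref{step:torsion}.

The torsion submodule of any finite $(B,\fw)$-module is graded and $\fw$-stable. So we may assume that $M$ is torsion-free, and we put $V=M[1/f]$. By Step~\ref{step:torsion}, all subquotients of the $(B',\fw)$-module $V$ are torsion-free, so $V$ has finite length. Intersecting $M$ with a composition series, we may assume that $V$ is simple as a graded $(B',\fw)$-module.

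A \emph{lattice} is a finite $(B,\fw)$-submodule that spans $V$ over $B'$. We call a map of $\fw$-modules \emph{almost bijective} if its kernel and cokernel are generically Noetherian. By Lemma~\ref{lem:serre}(2), if two of the maps $\alpha$, $\beta$, $\alpha\beta$ are almost bijective, then so is the third. By Step~\ref{step:torsion}, an inclusion of lattices is almost bijective.

\begin{step}\label{step:simple}
\emph{There are $\lambda_1,\dots,\lambda_m\in\CC$ and commuting operators $\nabla_i$ of degree $-1$ on $V$, with $[\nabla_i,b]=\partial_ib$ for $b\in B'$, such that $\varphi\partial_s\in\fw$ acts as}
\begin{equation}\label{eq:action}
\sum_{i=1}^m\rho_i(\varphi),\qquad\rho_i(\varphi)=\varphi(x_i)\nabla_i+\lambda_i\varphi'(x_i).
\end{equation}
\end{step}

Write $\rho(\varphi)$ for the action of $\varphi\partial_s$, and extend $\rho$ to $s^2B'[s]$ by $\rho(b\varphi)=b\rho(\varphi)$. Primes denote derivatives in $s$. We have $[\rho(\varphi),b]=\sum_i\varphi(x_i)\partial_ib$, and for $y\in s^2\CC[s]$,
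\begin{equation}\label{eq:bracket}
[\rho(y),\rho(\varphi)]=\rho(y*\varphi),\qquad y*\varphi:=y\varphi'-y'\varphi+\sum_iy(x_i)\partial_i\varphi.
\end{equation}
Let $p=s^2\prod_i(s-x_i)$. For $\varphi\in pB'[s]$ the operator $\rho(\varphi)$ is $B'$-linear. By \eqref{eq:bracket}, we obtain a representation of the Lie algebra $p\KK[s]$, with bracket $\varphi\psi'-\varphi'\psi$, on the finite-dimensional $\KK$-space $V\otimes_{B'}\KK$.

Its kernel $I$ is a nonzero Lie ideal. Apply \eqref{eq:star} to the adjoint action, where $\lambda=-1$. It shows that $I$ contains the ideal of the ring $\KK[s]$ generated by $p^2I$, say $u\KK[s]$. This ideal is stable under $\ad p$, so $u$ divides $pu'$. Hence $u$ divides a power of $p$. The derived series of $p\KK[s]$ consists of the spaces $p^{2^j}\KK[s]$, so the image of the representation is solvable.

By the theorems of Lie and Engel, the derived algebra $p^2\KK[s]$ kills a nonzero vector. The operation $y*{}$ preserves $p^2B'[s]$. So the vectors of $V$ killed by $p^2B'[s]$ form a nonzero graded submodule, which must be $V$.

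By the Chinese remainder theorem, the coordinates
\[
\varphi'(x_1),\ \dots,\ \varphi'(x_m),\ \varphi''(0),\ \varphi'''(0)
\]
identify $pB'[s]/p^2B'[s]$ with $(B')^{m+2}$. From \eqref{eq:bracket} one checks that $y*{}$ acts on each coordinate by the derivation $\sum_iy(x_i)\partial_i$. So the standard basis vectors act on $V$ by $(B',\fw)$-endomorphisms. The first $m$ have degree $0$, and the last two have degrees $1$ and $2$.

For such an endomorphism $\theta$, the traces $\tr\theta^j\in\KK$ are killed by $\fw$, so they are constants. If $\deg\theta\neq0$, they are homogeneous of nonzero degree and vanish. Thus $\theta$ has an eigenvalue in $\CC$, which is zero if $\deg\theta\neq0$. By simplicity, $\theta$ equals this scalar. We conclude that there are constants $\lambda_i$ with $\rho(\varphi)=\sum_i\lambda_i\varphi'(x_i)$ for $\varphi\in pB'[s]$.

The map $\varphi\mapsto(\varphi(x_i))_i$ identifies $s^2B'[s]/pB'[s]$ with $(B')^m$. So $\rho(\varphi)-\sum_i\lambda_i\varphi'(x_i)=\sum_i\varphi(x_i)\nabla_i$ for unique operators $\nabla_i$. They have degree $-1$ and satisfy $[\nabla_i,b]=\partial_ib$. The relations of $\fw$ give $\sum_{i,j}\varphi(x_i)\psi(x_j)[\nabla_i,\nabla_j]=0$ for all $\varphi,\psi\in s^2\CC[s]$, so the $\nabla_i$ commute. This proves Step~\ref{step:simple}.

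Replacing $\lambda$ by any $\mu\in\CC^m$ in \eqref{eq:action} gives another simple module $V(\mu)$, with the same lattices. We write $M(\mu)$ for the lattice $M$ with this action. For $I\subseteq\{1,\dots,m\}$, let $\nabla_I=\prod_{i\in I}\nabla_i$, and let $\varepsilon_I\in\CC^m$ be the indicator vector of $I$.

\begin{step}\label{step:derham}
\emph{Suppose that $\mu_i=0$ for $i\in I$, and that $M_1,M_2$ are lattices with $\nabla_IM_1\subseteq M_2$. Then $\nabla_I\colon M_1(\mu)\to M_2(\mu+\varepsilon_I)$ is $\fw$-linear and almost bijective.}
\end{step}

Linearity follows from \eqref{eq:action}. For the rest it suffices to treat $I=\{i\}$ and a single choice of $M_2$. Put $q=x_i^2\prod_{j\neq i}(x_i-x_j)$. The operator $\delta=q\nabla_i$ differs from $\rho\big(s^2\prod_{j\neq i}(s-x_j)\big)$ by an element of $B$, so it preserves $M_1$. We take $M_2=q^{-1}M_1$.

Let $B^\circ=\CC[x_j\mid j\neq i]$. The kernel and cokernel of $\nabla_i$ are $(B^\circ,\fw)$-modules. By the induction hypothesis, it is enough to show that they are finitely generated over $B^\circ$. Equivalently, the complex $\delta\colon M_1\to M_1$ should have finitely generated homology over $B^\circ$.

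Let $Z$ be a Koszul homology group of $M_1$ with respect to the $x_j$, $j\neq i$. It is a finitely generated graded $\CC[x_i]$-module, on which $\delta$ acts with degree $m$ and $[\delta,x_i]=x_i^{m+1}$. Choose $n$ such that $x_i$ is bijective between consecutive pieces of $Z$ from degree $n$ on. Then $\delta=x_i^m\Gamma$ on $Z_n$ for an endomorphism $\Gamma$ of $Z_n$, and
\[
\delta(x_i^az)=x_i^{a+m}(\Gamma+a)z\qquad(z\in Z_n,\ a\geq0).
\]
As $\Gamma+a$ is invertible for almost all $a$, the operator $\delta$ has finite-dimensional kernel and cokernel on $Z$. So the tensor product of our complex with the Koszul complex has finite-dimensional homology.

Now remove the variables $x_j$ from the Koszul complex one at a time. For a bounded complex $C$ of graded $B^\circ$-modules that are bounded below, $H_*(C)/x_jH_*(C)$ embeds in the homology of the cone of $x_j\colon C\to C$. If the latter is finitely generated, then so is $H_*(C)$, by Nakayama's lemma. This proves Step~\ref{step:derham}.

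By Step~\ref{step:derham} we may replace each $\lambda_i=0$ by $1$. From now on all $\lambda_i$ are nonzero, and $I=\{i\mid\lambda_i=1\}$.

\begin{step}\label{step:operators}
\emph{There is an integer $\ell$ such that, for all $a\in A$, the operator $\nabla_I\circ f^\ell a$ on $V$ is induced by an element of $U(\fw)$.}
\end{step}

Put $q=m-|I|$ and $n=m+q$. Define a linear map from $(s_1\cdots s_n)^2\,\CC[s_1,\dots,s_n]$ to $U(\fw)$ by
\[
\varphi_1(s_1)\cdots\varphi_n(s_n)\longmapsto(\varphi_1\partial_s)\cdots(\varphi_n\partial_s).
\]
By \eqref{eq:action}, the image of a polynomial $\Phi$ acts as a sum $\sum_\gamma\rho_\gamma(\Phi)$ over all maps $\gamma\colon\{1,\dots,n\}\to\{1,\dots,m\}$. Here $\rho_\gamma$ sends the product above to $\rho_{\gamma(1)}(\varphi_1)\cdots\rho_{\gamma(n)}(\varphi_n)$. The operator $\rho_\gamma(\Phi)$ is a polynomial in the $\nabla_i$. Its coefficients are linear combinations of derivatives of $\Phi$ of order at most $n$, evaluated at $s_j=x_{\gamma(j)}$.

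Split $\{1,\dots,n\}$ into $m$ blocks: the $q$ pairs $\{2j-1,2j\}$, followed by $|I|$ singletons. Take
\[
\Phi=\prod_{j=1}^q(s_{2j-1}-s_{2j})^2\cdot\Phi_0\Psi,\qquad\Phi_0=\prod_js_j^2\prod_{\substack{j<l\text{ in}\\ \text{different blocks}}}(s_j-s_l)^{2n}.
\]
Here $\Psi$ is any polynomial in the first variables of the blocks that is symmetric in the pairs and symmetric in the singletons.

If $\gamma$ takes the same value on two different blocks, then $\rho_\gamma(\Phi)=0$, since $\Phi$ vanishes there to order $2n>n$. Otherwise $\gamma$ induces a bijection from the $m$ blocks to $\{1,\dots,m\}$. Operators $\rho_i$ with different indices commute. By \eqref{eq:star}, a pair sent to $i$ contributes a factor $2\lambda_i(1-\lambda_i)$, which is nonzero exactly when $i\notin I$. So in the surviving terms the singletons are sent onto $I$, where $\rho_i(\varphi)=\nabla_i\circ\varphi(x_i)$.

All surviving terms are equal, and their sum is $c\,\nabla_I\circ(g\,\Psi(x))$ with $c\neq0$. Here $g$ is the value of $\Phi_0$, and $\Psi(x)$ can be any polynomial invariant under the permutations that preserve $I$. The polynomial $g$ has the same invariance, and it divides some power $f^\ell$. Taking $\Psi(x)=f^\ell a/(cg)$ proves Step~\ref{step:operators}.

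\begin{step}
\emph{The module $M$ is generically Noetherian.}
\end{step}

First we show that $V$ is semisimple as a graded $(A',\fw)$-module. The extension $A'\subseteq B'$ is Galois with group $S_m$. So $B'\otimes_{A'}V$ is the direct sum of the twists of $V$ by the elements of $S_m$, and it is a semisimple $(B',\fw)$-module. Given an $(A',\fw)$-submodule $V'\subseteq V$, choose an equivariant projection onto $B'\otimes_{A'}V'$. Averaging it over $S_m$ and passing to invariants gives a projection $V\to V'$.

Write $V=\bigoplus_jV_j$ as a finite sum of simple $(A',\fw)$-modules, and put $M_j=M\cap V_j$. The finite $(A,\fw)$-module $M/\bigoplus_jM_j$ is killed by a power of $f$. It is generically Noetherian by Step~\ref{step:torsion}, applied after tensoring with $B$. So it suffices to treat each $M_j$.

For $c\geq0$, put
\[
P_{j,c}=U(\fw)\nabla_If^{\ell+c}M_j,
\]
which is a submodule of $M_j$ by Step~\ref{step:operators}. Choose $c'$ with $f^{c'}M\subseteq f^{\ell+c}\bigoplus_jM_j$. Then $\bigoplus_jM_j/P_{j,c}$ is a subquotient of $M/\nabla_If^{c'}M$. By Step~\ref{step:derham}, every $M_j/P_{j,c}$ is therefore generically Noetherian.

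Finally, let $E$ be a vector space and let $v\in M_j\otimes E$ be nonzero and homogeneous. The module $V_j$ is simple and of countable dimension, so its endomorphisms of degree zero are scalars. Hence the nonzero $(A',\fw)$-submodule $A'\,U(\fw)v$ of $V_j\otimes E$ contains $V_j\otimes h$ for some $h\neq0$. As $M_j$ is finite over $A$, we get $f^cM_j\otimes h\subseteq A\,U(\fw)v$ for some $c$. By Step~\ref{step:operators}, the operator $\nabla_If^\ell$ maps $A\,U(\fw)v$ into $U(\fw)v$. Thus $P_{j,c}\otimes h\subseteq U(\fw)v$, and Lemma~\ref{lem:serre}(4) shows that $M_j$ is generically Noetherian. This completes the proof of Proposition~\ref{prop:witt}.\qed

\begin{thebibliography}{CDEST}

\bibitem[ASZ]{ASZ} M.~Artin, L.~W. Small and J.~J. Zhang, \emph{Generic flatness for strongly Noetherian algebras}, J. Algebra 221 (1999).

\bibitem[BF]{BF} Y.~Billig and V.~Futorny, \emph{Classification of irreducible representations of Lie algebra of vector fields on a torus}, J. Reine Angew. Math. 720 (2016).

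\bibitem[BR]{BR} E.~Bouaziz and H.~Rocha, \emph{Annihilators of $A\mathcal V$-modules and differential operators}, J. Algebra 636 (2023).

\bibitem[BS]{BS} R.~Biswal and S.~J. Sierra, \emph{Ideals in enveloping algebras of affine Kac--Moody algebras}, arXiv:2112.08334.

\bibitem[CDEST]{CDEST} C.~Chiu, J.~Draisma, R.~Eggermont, T.~Seynnaeve and N.~Tairi, \emph{Topological Noetherianity of the infinite half-spin representations}, arXiv:2403.10274.

\bibitem[CFK]{CFK} V.~Chari, G.~Fourier and T.~Khandai, \emph{A categorical approach to Weyl modules}, Transform. Groups 15 (2010); arXiv:0906.2014.

\bibitem[CP]{CP} V.~Chari and A.~Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory 5 (2001).

\bibitem[DE]{DE} J.~Draisma and R.~H. Eggermont, \emph{Pl\"ucker varieties and higher secants of Sato's Grassmannian}, J. Reine Angew. Math. 737 (2018).

\bibitem[Dra]{Dra} J.~Draisma, \emph{Topological Noetherianity of polynomial functors}, J. Amer. Math. Soc. 32 (2019).

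\bibitem[FKK]{FKK} B.~Feigin, A.~Kanel-Belov and A.~Khoroshkin, \emph{On Noetherianity of tensor modules and homology of subalgebras of vector fields}, arXiv:2211.08510.

\bibitem[GKO]{GKO} P.~Goddard, A.~Kent and D.~Olive, \emph{Unitary representations of the Virasoro and super-Virasoro algebras}, Comm. Math. Phys. 103 (1986).

\bibitem[GO]{GO} P.~Goddard and D.~Olive, \emph{Kac--Moody and Virasoro algebras in relation to quantum physics}, Internat. J. Modern Phys. A 1 (1986).

\bibitem[IS]{IS} N.~K. Iyudu and S.~J. Sierra, \emph{Enveloping algebras with just infinite Gelfand--Kirillov dimension}, Ark. Mat. 58 (2020).

\bibitem[Kac]{Kac} V.~G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[Kap]{Kap} I.~Kaplansky, \emph{An introduction to differential algebra}, Hermann, 1957.

\bibitem[Kat]{Kato} S.~Kato, \emph{Frobenius splitting of thick flag manifolds of Kac--Moody algebras}, arXiv:1707.03773.

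\bibitem[KL]{KL} S.~Kato and S.~Loktev, \emph{A Weyl module stratification of integrable representations}, with an appendix by R.~Kodera, arXiv:1712.03508.

\bibitem[KP]{KP} D.~H. Peterson and V.~G. Kac, \emph{Infinite flag varieties and conjugacy theorems}, Proc. Nat. Acad. Sci. U.S.A. 80 (1983).

\bibitem[KPRS]{KPRS} A.~Kasman, K.~Pedings, A.~Reiszl and T.~Shiota, \emph{Universality of rank 6 Pl\"ucker relations and Grassmann cone preserving maps}, Proc. Amer. Math. Soc. 136 (2008).

\bibitem[KW]{KW} V.~G. Kac and M.~Wakimoto, \emph{Exceptional hierarchies of soliton equations}, Proc. Sympos. Pure Math. 49, Part 1 (1989).

\bibitem[LL]{LL} J.~Lepowsky and H.~Li, \emph{Introduction to vertex operator algebras and their representations}, Birkh\"auser, 2004.

\bibitem[LS]{LS} O.~Le\'on S\'anchez and S.~J. Sierra, \emph{A Poisson basis theorem for symmetric algebras of infinite-dimensional Lie algebras}, arXiv:2008.02845.

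\bibitem[Nek]{Nek} I.~Nekrasov, \emph{Dual infinite wedge is $\mathrm{GL}_\infty$-equivariantly noetherian}, arXiv:2008.09531.

\bibitem[ST]{ST} T.~Seynnaeve and N.~Tairi, \emph{Universal equations for maximal isotropic Grassmannians}, arXiv preprint, 2021.

\end{thebibliography}

\end{document}
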